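\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\cone}{cone}
\newcommand{\aM}{\mathfrak{a}_M^*}
\newcommand{\aMo}{{}^{0}\mathfrak{a}_M^*}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Rodier type theorem via multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a regular supercuspidal representation of a Levi subgroup of a connected reductive group over a non-archimedean local field. A theorem of Rodier and Luo labels the constituents of the representation induced from $\rho$ by the regions cut out by the co-rank one reducibility walls, and computes their Jacquet modules. We give a short proof which fixes $\rho$, varies the parabolic subgroup, and counts multiplicities. It uses no intertwining operators, no Plancherel measure and no structure theory of the relative Weyl group, and it applies to finite central covering groups. As a supplement, we prove the linear independence of the reducibility coroots without a case analysis.
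\end{abstract}

\maketitle

\section{introduction}

Every irreducible smooth representation of a reductive $p$-adic group $G$ occurs in a generalized principal series $\Ind_P^G(\rho)$, where $P=MN$ is a parabolic subgroup and $\rho$ is an irreducible supercuspidal representation of $M$. Decomposing these series is hard in general. There is a complete answer when $\rho$ is \emph{regular}, that is, when its class has trivial stabilizer in $W_M=N_G(M)/M$. It is due to
\begin{itemize}
\item Rodier \cite{Rod}, for the principal series of split groups;
\item Luo \cite{Luo}, for arbitrary $G$ and $M$.
\end{itemize}
To state it, let $\Phi_M^0$ be the set of reduced relative roots whose reflections belong to $W_M$. Let $\aMo$ be their real span, and let $C_M^+\subset\aMo$ be the chamber of $\Phi_M^0$ determined by $P$. Let $S$ be the set of positive coroots $\alpha^\vee$ for which the co-rank one induction $\Ind_{P\cap M_\alpha}^{M_\alpha}(\rho)$ is reducible.

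\begin{thm}[Rodier, Luo; see Theorems \ref{main} and \ref{cover}]\label{intro1}
Let $\rho$ be regular. Then $\Ind_P^G(\rho)$ is multiplicity free, and there is a bijection $\Gamma\mapsto\pi_\Gamma$ from the set of connected components of
\[\aMo-\bigcup_{\alpha^\vee\in S}\Ker(\alpha^\vee)\]
onto the set of its constituents, such that
\[r_P(\pi_\Gamma)\simeq\bigoplus_{w\in W_M,\ wC_M^+\subset\Gamma}\rho^w .\]
The same holds for finite central covering groups of $G$.
\end{thm}

The proof in \cite[\S3]{Luo}, like Rodier's, fixes $P$ and moves $\rho$ by $W_M$. It factors the intertwining operators $\Ind_P^G(\rho^w)\to\Ind_P^G(\rho^{w'})$ along reduced words, and follows the Jacquet modules of their kernels and images. Since $W_M$ need not be generated by reflections, two more steps are required. One splits $W_M$ as a semidirect product $W_M^0\rtimes W_M^1$ with $W_M^0$ a reflection group. One then shows, by Harish-Chandra's product formula and a result of Silberger, that $W_M^1$ gives invertible operators. This approach remains the reference for the theorem; see \cite[\S2]{LYZZ}, and \cite[\S3]{Gao} for an adaptation of Rodier's argument to unramified principal series of covers.

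Our proof needs none of these steps. We fix $\rho$ and let $Q$ run over all parabolic subgroups with Levi factor $M$. Each $\Ind_Q^G(\rho)$ has a unique irreducible subrepresentation $\pi_Q$, and these are all the constituents. To compare $\pi_Q$ with $\pi_{Q'}$, we look at a wall separating the chambers of $Q$ and $Q'$.
\begin{enumerate}
\item[(i)] If it is a reducibility wall, inducing the two co-rank one constituents cuts a multiplicity free representation into two pieces. One contains $\pi_Q$ and the other contains $\pi_{Q'}$. So $\pi_Q\not\simeq\pi_{Q'}$, however far apart the chambers are.
\item[(ii)] If it is not, and the chambers are adjacent, induction in stages gives $\pi_Q\simeq\pi_{Q'}$.
\end{enumerate}
The theorem is a restatement of these two observations.

The same point of view gives a case-free proof of the second theorem of \cite{Luo}, which is not needed for Theorem \ref{intro1}.

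\begin{thm}[see Theorem \ref{indep}]
The set $S$ is linearly independent, for $G$ and for its finite central covering groups.
\end{thm}

The proof in \cite[\S4]{Luo} goes through the types of irreducible root systems. It rests on Silberger's uniqueness theorem for co-rank one reducibility points, and for covers it is conditional on an extension of that theorem \cite[Remark 1]{Luo}. We use Casselman's square-integrability criterion instead.

Several ingredients come from earlier work. Recognizing a constituent by one term of its Jacquet module is basic to \cite{Rod}, \cite[\S6]{Cas} and Zelevinsky's treatment of $GL_n$ \cite[\S2]{Zel}. Comparison with co-rank one Levi subgroups is a standard tool in the Jacquet module methods of Tadi\'c \cite{Tad} and Jantzen \cite{Jan}, and has a Hecke algebra analogue in Ram's work \cite{Ram}. Moving through adjacent parabolic subgroups goes back to Harish-Chandra (cf.\ \cite[\S IV]{Wal}). For a simple root, the Jacquet modules of the two pieces in (i) are computed in \cite{Rod,Luo}. Our contribution is to use one term of the geometric lemma, for a wall in arbitrary position, in place of the factorization of intertwining operators.

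Section 2 fixes notation and states the standard facts that we use. Section 3 proves Theorem \ref{intro1}, and Section 4 proves the linear independence.

\section{preliminaries}

\subsection{Chambers}\label{chambers}
Let $G$ be a connected reductive group over a non-archimedean local field $F$, identified with its group of $F$-points. Fix a parabolic subgroup $P=MN$. Put $\aM=X(M)_F\otimes_{\mathbb Z}\mathbb R$, with the inner product $(\,,)$ coming from a Weyl invariant one for a minimal Levi subgroup. Let $\Phi_M\subset\aM$ be the set of reduced roots of the split center of $M$ in $G$. The coroot $\alpha^\vee$ is a positive multiple of $(\alpha,\cdot)$. The hyperplanes $\Ker(\alpha^\vee)$, $\alpha\in\Phi_M$, are the \emph{walls}, and the components of their complement are the \emph{chambers}.

For a Levi subgroup $L\supset M$, let $\cP(L)$ be the set of parabolic subgroups of $G$ with Levi factor $L$. We use the following standard dictionary.
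\begin{itemize}
\item There is a bijection $Q\mapsto C_Q$ from $\cP(M)$ onto the set of chambers, such that the roots of $Q$ are those positive on $C_Q$. For $w\in W_M=N_G(M)/M$ we have $C_{wQw^{-1}}=wC_Q$.
\item If $Q\in\cP(M)$ and $R=LV\in\cP(L)$, then $(Q\cap L)V\in\cP(M)$. This group equals $Q$ when $Q\subset R$.
\item For each subspace spanned by roots, there is a Levi subgroup $L\supset M$ whose roots are those in that subspace. For the line $\mathbb R\alpha$ it is denoted by $M_\alpha$. It has exactly two parabolic subgroups with Levi factor $M$, and $Q\cap M_\alpha$ records the side of $\Ker(\alpha^\vee)$ on which $C_Q$ lies.
\item If $\Ker(\alpha^\vee)$ is the only wall separating $C_Q$ from $C_{Q'}$, we call $Q$ and $Q'$ \emph{adjacent}. They then lie in a common $R\in\cP(M_\alpha)$.
\end{itemize}
A general line segment from $C_Q$ to $C_{Q'}$ meets the walls one at a time. It therefore joins $Q$ to $Q'$ by a \emph{gallery}: a chain of adjacent parabolic subgroups which crosses each separating wall once, and no other wall.

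\subsection{Relative Weyl group}
Let $\Phi_M^0$ be the set of $\alpha\in\Phi_M$ such that $W_M$ contains the reflection in $\Ker(\alpha^\vee)$, or equivalently $N_{M_\alpha}(M)\neq M$. This set is stable under $W_M$. Put $\aMo=\Span\Phi_M^0$, and let $C_M^+$ be the set of $x\in\aMo$ with $(\alpha,x)>0$ for all roots $\alpha\in\Phi_M^0$ of $P$.

\subsection{Parabolic induction and Jacquet module}
Representations are smooth and complex. The normalized functors $\Ind_Q^G$ and $r_Q$ are exact and transitive, they preserve finite length, and $r_Q$ is left adjoint to $\Ind_Q^G$. For a representation $\tau$ of $M$ we put $\tau^w(m)=\tau(wmw^{-1})$. Transport of structure gives
\begin{equation}\label{transport}
r_P(\pi)\simeq (r_{wPw^{-1}}(\pi))^w\qquad(w\in W_M).
\end{equation}
Let $\rho$ be an irreducible supercuspidal representation of $M$. For $Q\in\cP(M)$ and a Levi subgroup $L\supset M$, write
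\[I_Q=\Ind_Q^G(\rho),\qquad I_Q^L=\Ind_{Q\cap L}^L(\rho).\]
We use three basic facts, none of which involves regularity.
\begin{enumerate}
\item[(A)] \emph{Geometric lemma} \cite[2.12, 2.13, 5.2]{BZ}. Let $Q,Q'\in\cP(M)$. The constituents of $r_Q(I_{Q'})$, counted with multiplicity, are the $\rho^w$, $w\in W_M$. For $R\in\cP(L)$ and a representation $\sigma$ of $L$, the Jacquet module $r_{Q\cap L}(\sigma)$ is a subquotient of $r_Q(\Ind_R^G(\sigma))$; it is the term attached to the double coset $RQ$.
\item[(B)] \emph{Supercuspidals split off} \cite[2.4]{BZ}. A supercuspidal constituent of a representation of finite length is both a subrepresentation and a quotient of it.
\item[(C)] \emph{Cuspidal support} \cite[2.5, 2.9]{BZ}. Every constituent of $I_Q$ embeds in $I_{Q'}$ for some $Q'\in\cP(M)$.
\end{enumerate}

From now on $\rho$ is regular, so the $\rho^w$ are pairwise non-isomorphic. It is then also regular in every Levi subgroup $L\supset M$, so all that we prove for $G$ applies to $L$. For $\pi$ of finite length, let
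\[m_Q(\pi)=\text{the multiplicity of $\rho$ as a constituent of }r_Q(\pi).\]
This number is additive in exact sequences.

\subsection{Co-rank one reducibility}
Put
\[\Sigma=\{\alpha\in\Phi_M:\ I_P^{M_\alpha}\text{ is reducible}\},\qquad S=\{\alpha^\vee:\ \alpha\in\Sigma\text{ is a root of }P\}.\]
We have $\Sigma=-\Sigma$. We call $\Ker(\alpha^\vee)$, $\alpha\in\Sigma$, a \emph{reducibility wall}. It is classical (\cite[\S7.1]{Cas}, cf.\ \cite[\S2.4]{Luo}) that
\begin{enumerate}
\item[(D)] $\Sigma\subset\Phi_M^0$.
\end{enumerate}
We need (D) only to pass from $\aM$ to its subspace $\aMo$, and a proof is included under Theorem \ref{cover}. Our $S$ is the set used in \cite[Theorem 3.4]{Luo}. For regular $\rho$ it can also be described by the poles of the co-rank one Plancherel measures \cite[\S5.4]{Sil}, but we shall not use this.

\subsection{Square-integrability}
This subsection is used only in the proof of (D) and in Section 4. Let $\nu\in\aM$ be the real exponent of $\rho$. Thus $\rho$ is the twist of a unitary representation by the positive character attached to $\nu$, where $\lambda\otimes s$ corresponds to $|\lambda|_F^s$. Twisting by a positive character of $G$ affects neither regularity nor $\Sigma$, and allows us to assume that $\nu\in\Span\Phi_M$.

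Casselman's criterion (\cite[4.4.6, 6.5.1]{Cas}, \cite[III.1.1]{Wal}) applies to admissible representations with a unitary central character, irreducible or not. By (A) and \eqref{transport}, it takes the following form here.
\begin{enumerate}
\item[(E)] Let $\nu\in\Span\Phi_M$, and let $\pi$ be a subrepresentation of some $I_Q$. Suppose that $(\nu,x)>0$ whenever $0\ne x\in\overline{C_{Q'}}\cap\Span\Phi_M$ and $m_{Q'}(\pi)\neq0$. Then $\pi$ is square-integrable modulo the center, and hence unitary.
\end{enumerate}
Recall also that parabolic induction preserves unitarity, and that unitary representations of finite length are semisimple.

\section{rodier type structure theorem}

We first list the constituents, with repetitions.

\begin{lem}\label{socle}
For $Q\in\cP(M)$, the representation $I_Q$ has a unique irreducible subrepresentation $\pi_Q$. It is the only irreducible representation of $G$ on which $m_Q$ is non-zero. Every $I_{Q'}$ is multiplicity free, and its set of constituents is $\{\pi_Q: Q\in\cP(M)\}$.
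\end{lem}

\begin{proof}
By (A) and regularity, $m_Q(I_{Q'})=1$ for all $Q,Q'$. By Frobenius reciprocity and (B), an irreducible $\pi$ embeds in $I_Q$ if and only if $m_Q(\pi)\neq0$. As $m_Q$ is additive and $m_Q(I_Q)=1$, the first two assertions follow. Now $m_Q(I_{Q'})=1$ says that $\pi_Q$ occurs exactly once in $I_{Q'}$, and (C) says that nothing else occurs.
\end{proof}

For a Levi subgroup $L\supset M$, let $\pi_Q^L$ be the unique irreducible subrepresentation of $I_Q^L$. It depends only on $Q\cap L$. In the first assertion of the next lemma, $Q$ and $R$ are in arbitrary relative position.

\begin{lem}\label{key}
Let $Q\in\cP(M)$ and $R\in\cP(L)$. Then $\pi_Q$ is a constituent of $\Ind_R^G(\pi_Q^L)$. If $Q\subset R$, it is the unique irreducible subrepresentation.
\end{lem}

\begin{proof}
Since $\rho$ occurs in $r_{Q\cap L}(\pi_Q^L)$, (A) gives $m_Q(\Ind_R^G(\pi_Q^L))\neq0$. If $Q\subset R$, then $\Ind_R^G(\pi_Q^L)$ is a non-zero subrepresentation of $\Ind_R^G(I_Q^L)=I_Q$. Both assertions now follow from Lemma \ref{socle}.
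\end{proof}

We can now determine the repetitions.

\begin{prop}\label{walls}
We have $\pi_Q\simeq\pi_{Q'}$ if and only if no reducibility wall separates $C_Q$ from $C_{Q'}$.
\end{prop}

\begin{proof}
Let $\Ker(\alpha^\vee)$ be any wall separating the two chambers, and put $L=M_\alpha$. Then $Q\cap L$ and $Q'\cap L$ are the two parabolic subgroups of $L$ with Levi factor $M$. By Lemma \ref{socle} for $L$, both $I_P^L$ and $I_Q^L$ are multiplicity free with set of constituents $\{\pi_Q^L,\pi_{Q'}^L\}$. Hence $\pi_Q^L\simeq\pi_{Q'}^L$ if and only if $\alpha\notin\Sigma$.

Suppose that $\alpha\in\Sigma$. Take any $R=LV\in\cP(L)$. Inducing the composition series of $I_Q^L$ gives an exact sequence
\[0\longrightarrow\Ind_R^G(\pi_Q^L)\longrightarrow I_{(Q\cap L)V}\longrightarrow\Ind_R^G(\pi_{Q'}^L)\longrightarrow0 .\]
By Lemma \ref{key}, $\pi_Q$ occurs on the left and $\pi_{Q'}$ on the right. The middle term is multiplicity free, so $\pi_Q\not\simeq\pi_{Q'}$.

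Conversely, suppose that no reducibility wall separates the chambers. By following a gallery, we may assume that $Q$ and $Q'$ are adjacent across $\Ker(\alpha^\vee)$, with $\alpha\notin\Sigma$. Take $R\in\cP(L)$ containing both. By Lemma \ref{key}, each of $\pi_Q$ and $\pi_{Q'}$ is the unique irreducible subrepresentation of $\Ind_R^G(\pi_Q^L)\simeq\Ind_R^G(\pi_{Q'}^L)$.
\end{proof}

It remains to translate this into the language of the introduction.

\begin{thm}[Rodier type structure theorem]\label{main}
The representation $\Ind_P^G(\rho)$ is multiplicity free. There is a bijection $\Gamma\mapsto\pi_\Gamma$ from the set of connected components of $\aMo-\bigcup_{\alpha^\vee\in S}\Ker(\alpha^\vee)$ onto its set of constituents, such that
\[r_P(\pi_\Gamma)\simeq\bigoplus_{w\in W_M,\ wC_M^+\subset\Gamma}\rho^w .\]
\end{thm}

\begin{proof}
The orthogonal projection $p:\aM\to\aMo$ commutes with $W_M$, and $\alpha^\vee\circ p=\alpha^\vee$ for $\alpha\in\Phi_M^0$. By (D), the sets $p^{-1}(\Gamma)$ are therefore the components of the complement of the reducibility walls in $\aM$. Put $\pi_\Gamma=\pi_Q$ for any $Q$ with $p(C_Q)\subset\Gamma$. By Lemma \ref{socle} and Proposition \ref{walls}, this is a well-defined bijection, and $I_P$ is multiplicity free.

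By (A), the constituents of $r_P(\pi_\Gamma)$ are among the $\rho^w$, each occurring at most once. By (B), $r_P(\pi_\Gamma)$ is their direct sum. By \eqref{transport} and Lemma \ref{socle},
\[\rho^w\text{ occurs in }r_P(\pi_\Gamma)\iff\pi_\Gamma\simeq\pi_{wPw^{-1}}\iff p(wC_P)\subset\Gamma .\]
Finally, $p(wC_P)$ lies in $wC_M^+$, which is connected and meets no reducibility wall. So the last condition is equivalent to $wC_M^+\subset\Gamma$.
\end{proof}

\begin{rem}
The formula determines $\pi_\Gamma$ among the constituents. Indeed, the reflections attached to $\Phi_M^0$ generate a group that is transitive on the chambers of $\Phi_M^0$, so every $\Gamma$ contains some $wC_M^+$.
\end{rem}

We recover \cite[Theorem 3.5 and Corollary 3.7]{Luo}.

\begin{cor}
The representation $\Ind_P^G(\rho)$ is irreducible if and only if $S$ is empty. If all elements of $\Sigma$ are roots of $L$, then $\Ind_R^G(\sigma)$ is irreducible for every $R\in\cP(L)$ and every constituent $\sigma$ of $I_P^L$.
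\end{cor}

\begin{proof}
The first assertion is clear. In the second, $G$ and $L$ have the same reducibility walls, so $I_P^L$ and $\Ind_R^G(I_P^L)$ have the same length.
\end{proof}

Now let $\widetilde G$ be a topological central extension of $G$ by a finite abelian group. Replace Levi and parabolic subgroups by their preimages, and unipotent radicals by their canonical lifts. The roots, the chambers and $W_M$ remain those of $G$.

\begin{thm}\label{cover}
Theorem \ref{main} holds for regular supercuspidal representations of $\widetilde M$.
\end{thm}

\begin{proof}
The formal properties of the two functors and the facts (A)--(C) are verified for $\widetilde G$ in \cite[\S3]{KS}. Thus Lemmas \ref{socle} and \ref{key} and Proposition \ref{walls} hold with the same proofs. It remains to prove (D). We deduce it from (E), which for covers is in \cite[\S3]{BJ} and \cite[\S2]{Li}. The argument is the usual one, and it includes the linear case.

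Let $\alpha\in\Sigma$. We may assume that $G=M_\alpha$ and $\nu\in\mathbb R\alpha$, and we must show that $W_M\ne1$. If $\nu=0$, then $I_P$ is semisimple with a unique irreducible subrepresentation, so it is irreducible. Hence $\nu\neq0$. Choose $Q$ with $\nu\in C_Q$. For the opposite parabolic subgroup $\overline Q$, Proposition \ref{walls} gives $m_{\overline Q}(\pi_Q)=0$. So $\pi_Q$ is unitary by (E).

It follows that $\pi_Q$ is isomorphic to its Hermitian dual, which is a quotient of the representation induced from the Hermitian dual $\rho^h$. By (C) for $\rho^h$ and Frobenius reciprocity, $\rho^h$ occurs in some $r_{Q'}(\pi_Q)$. By (A), $\rho^h\simeq\rho^w$ for some $w\in W_M$. The real exponent of $\rho^h$ is $-\nu\neq\nu$, so $w\neq1$.
\end{proof}

\section{linear independence of the reducibility coroots}

This section is a supplement, and nothing above depends on it. It uses only (A)--(E), so it applies equally to $G$ and to $\widetilde G$.

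\begin{thm}\label{indep}
The set $S$ is linearly independent. Consequently $\Ind_P^G(\rho)$ has length $2^{\#S}$.
\end{thm}

The idea is that a non-zero unitary subrepresentation of $I_Q$ must be irreducible, by Lemma \ref{socle}. That square-integrability constrains the reducibility walls is known in analytic form from Heiermann's work \cite{Hei}.

For $B\subset\Sigma$, let $\cone(B)$ be the set of non-negative linear combinations of $B$, and put
\[K_B=\{x\in\aM:\ (\beta,x)>0\text{ for all }\beta\in B\}.\]
We need two lemmas. The proof of the first is Rodier's computation of kernels (\cite{Rod}, \cite[\S3]{Luo}), carried out on $\cP(M)$.

\begin{lem}\label{sub}
If $C_Q\subset K_B$, then $I_Q$ has a subrepresentation whose constituents are exactly the $\pi_{Q'}$ with $C_{Q'}\subset K_B$.
\end{lem}

\begin{proof}
Let $Q_0,Q_1$ be adjacent across $\Ker(\alpha^\vee)$. Put $L=M_\alpha$, and let $R\in\cP(L)$ contain both. Inducing $I_{Q_0}^L\twoheadrightarrow\pi_{Q_1}^L\hookrightarrow I_{Q_1}^L$ gives a map $I_{Q_0}\to I_{Q_1}$, which is bijective if $\alpha\notin\Sigma$. If $\alpha\in\Sigma$, its kernel is $\Ind_R^G(\pi_{Q_0}^L)$ and its image is $\Ind_R^G(\pi_{Q_1}^L)$. By Lemma \ref{key} and multiplicity one, the constituents of the kernel are then the $\pi_{Q'}$ with $C_{Q'}$ on the same side of the wall as $C_{Q_0}$.

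For $Q''\in\cP(M)$, compose these maps along a gallery from $Q$ to $Q''$, and let $\sigma_{Q''}\subset I_Q$ be the kernel. All the terms are multiplicity free with the same constituents. So a constituent occurs in $\sigma_{Q''}$ if and only if it occurs in the kernel of one of the factors. That is, $\pi_{Q'}$ occurs in $\sigma_{Q''}$ if and only if some reducibility wall separates $C_{Q''}$ from both $C_Q$ and $C_{Q'}$.

In particular $\pi_{Q''}$ does not occur in $\sigma_{Q''}$. If $C_{Q''}\not\subset K_B$, then every $\pi_{Q'}$ with $C_{Q'}\subset K_B$ does occur, as we see from the wall of a root $\beta\in B$ that is negative on $C_{Q''}$. In a multiplicity free representation, the constituents of an intersection of subrepresentations are their common constituents. So the intersection of the $\sigma_{Q''}$ with $C_{Q''}\not\subset K_B$ has the required property.
\end{proof}

\begin{lem}\label{conelem}
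Let $B\subset\Sigma$ be linearly independent, and suppose that $\nu=\sum_{\beta\in B}c_\beta\beta$ with all $c_\beta>0$. Then $\Sigma\subset\cone(B)\cup-\cone(B)$.
\end{lem}

\begin{proof}
Let $L$ be the Levi subgroup attached to $\Span B$, and let $R=LV\in\cP(L)$. Choose $Q$ with $C_Q\subset K_B$. Replacing it by $(Q\cap L)V$, we may assume that $Q\subset R$. Lemma \ref{sub} for $L$ gives $\sigma\subset I_Q^L$ whose constituents are the $\pi_{Q'}^L$ with $C_{Q'}\subset K_B$. By Lemma \ref{socle} and Proposition \ref{walls} for $L$, $\rho$ occurs in $r_{Q'\cap L}(\sigma)$ only when the chamber of $Q'\cap L$ lies in $K_B$. For non-zero $x\in\overline{K_B}\cap\Span B$ we have
\[(\nu,x)=\sum_{\beta\in B}c_\beta(\beta,x)>0 .\]
Hence $\sigma$ is unitary, by (E) for $L$. So $\Ind_R^G(\sigma)$ is a unitary subrepresentation of $I_Q$, and is therefore irreducible.

By Lemma \ref{key}, every $\pi_{Q'}$ with $C_{Q'}\subset K_B$ occurs in $\Ind_R^G(\sigma)$. These representations are thus all isomorphic, and by Proposition \ref{walls} no reducibility wall meets $K_B$. So each $\alpha\in\Sigma$ has constant sign on $K_B$. The dual cone of $K_B$ is $\cone(B)$, and the lemma follows.
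\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Replace $G$ by the Levi subgroup attached to $\Span\Sigma$, and twist so that $\nu\in\Span\Sigma$. This does not change $\Sigma$. Since $\Sigma=-\Sigma$, there is a linearly independent $B\subset\Sigma$ with $\nu\in\cone(B)$. Choose one for which $\cone(B)$ is minimal under inclusion. Then $\nu=\sum c_\beta\beta$ with all $c_\beta>0$. By Lemma \ref{conelem}, it suffices to show that $\Sigma\cap\cone(B)=B$.

Suppose that $\alpha=\sum a_\beta\beta$ belongs to $\Sigma\cap\cone(B)$ but not to $B$. Among the $\gamma\in B$ with $a_\gamma>0$, choose one minimizing $t=c_\gamma/a_\gamma$. The set $B'=(B-\{\gamma\})\cup\{\alpha\}$ is linearly independent, and
\[\nu=t\alpha+\sum_{\beta\neq\gamma}(c_\beta-ta_\beta)\beta\in\cone(B').\]
Distinct reduced roots span distinct rays, so $\cone(B')$ is a proper subcone of $\cone(B)$. This contradicts minimality.

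Hence $\Sigma=B\cup-B$, and $S$ is linearly independent. Its walls cut out $2^{\#S}$ components, so the length is given by Theorem \ref{main}.
\end{proof}

\end{document}
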